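\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\Tate}{\widehat{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\title[Triangles and localization]{A note on triangles and localization in real Lagrangian Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

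\begin{abstract}
We give a short proof of Hendricks's localization theorem for real Lagrangian Floer homology. After a local Hamiltonian isotopy, the ordinary triangle product is strictly equivariant, and the action filtration shows that it induces an isomorphism on Tate homology. The argument uses only non-equivariant Floer theory and linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Real Heegaard Floer homology, introduced by Guth and Manolescu \cite{GM}, is an invariant of three-manifolds with an involution. It is an instance of a general symplectic construction. Let $R$ be an anti-symplectic involution of $(M,\omega)$, let $L_0$ be a Lagrangian, and put $L_1=R(L_0)$. The fixed set $F=M^R$ is a third Lagrangian, and real Lagrangian Floer homology is the group
\[ \HFR(M,L_0,L_1):=\HF(M,L_0,F). \]
Coefficients are always in $\bF=\mathbb Z/2\mathbb Z$. Guth and Manolescu conjectured that a spectral sequence relates the ordinary and real Heegaard Floer homologies of a branched double cover. Hendricks deduced their conjecture from the following result.

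\begin{thm}[{\cite[Theorem 1.1]{Hen}}]\label{thm:main}
Let $M$ be an exact symplectic manifold which is a symplectization near infinity, and let $R$ be an anti-symplectic involution of $M$ exchanging two compact exact Lagrangians $L_0$ and $L_1$. Then there is a spectral sequence with
\[ E_1\cong \HF(M,L_0,L_1)\otimes\bF[\theta,\theta^{-1}],\qquad E_\infty\cong \HFR(M,L_0,L_1)\otimes\bF[\theta,\theta^{-1}]. \]
\end{thm}

Since $F$ may be noncompact, the definition of $\HFR$ presupposes that $R$ respects the convexity of $M$ at infinity. This convention is implicit in \cite{GM,Hen}, and we spell it out in Section~\ref{subsec:convex}.

Hendricks passes to a symplectic involution of $M\times M^-$ and verifies the hypotheses of Large's extension \cite{Large} of the Seidel--Smith localization theorem \cite{SS}. The verification is brief, but the theorem it invokes is deep. Its proof constructs a twisted Floer theory, a new compactification of the spaces of non-invariant strips, K\"unneth theorems, a comparison with the Borel construction, and a total Steenrod square. We know of no other proof of Theorem~\ref{thm:main}. In this note we use none of these tools, and derive the theorem from a statement about the usual product in Floer theory.

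\begin{thm}\label{thm:product}
In the situation of Theorem~\ref{thm:main}, one can move $L_0$ by a compactly supported Hamiltonian isotopy, keeping $L_1=R(L_0)$, and choose almost complex structures so that the complexes $C=\CF(L_0,L_1)$ and $D=\CF(L_0,F)$ have the following properties.
\begin{enumerate}
\item The permutation $y\mapsto R(y)$ of the generators is a chain involution $\sigma$ of $C$.
\item The triangle product is a chain map $m\colon D\otimes D\to C$ which intertwines the exchange of factors with $\sigma$.
\item The map $m$ induces an isomorphism on Tate homology.
\end{enumerate}
\end{thm}

In (2) we use $R$ to identify $\CF(F,L_1)$ with $D$. The Tate homology of $D\otimes D$ has the same dimension as $H(D)$, so the Tate spectral sequence of $(C,\sigma)$ is the one required by Theorem~\ref{thm:main}.

The idea of the proof is as follows. At a point of $L_0\cap F$, a shear along $F$ moves the tangent space of $L_0$ to any position transverse to $F$, without changing $L_0\cap F$. We choose a position for which the constant triangle at that point is regular of index zero. This one choice does two jobs. First, it forces every nonconstant invariant strip or triangle to have index at least two, so the curves which might obstruct equivariant transversality are never counted. Second, it makes $x$ the leading term of $m(x\otimes x)$ with respect to action. Thus $m$ matches the fixed generators of $D\otimes D$ with those of $C$, and (3) follows.

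Several ingredients are borrowed. The plan of mapping a tensor square into a Floer complex by an equivariant product, and then filtering by action, is due to Seidel \cite{Pants}, who used it for the square of a symplectomorphism. Shelukhin and Zhao \cite{SZ} extended it to prime powers of the map, that is, to $p$-th iterates, and a squaring map also underlies \cite{Large}. In \cite{Pants,SZ} the equations are parametrized by $S^\infty$, and the contribution of a constant curve, which need not be regular, requires a substantial argument. The shear removes both of these steps. Moving Lagrangians to obtain equivariant transversality goes back to \cite{SS}, where it requires a stable trivialization along the whole fixed set. Our local move is closer to the stabilization of equivariant Morse functions; see \cite{BL}. The index formula for invariant strips is a special case of one in \cite[Section 2.3]{GM}, and our treatment of non-invariant curves adapts \cite{FHS} and \cite[Section 5]{KS}. We include proofs of both.

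Among more recent works, Bai, Shelukhin, Wang and Xu \cite{BSWX} study the Tate version of Hamiltonian Floer cohomology for an anti-symplectic involution of a closed manifold, by means of a Borel construction and a PSS map. Bao, Lawson and Mak \cite{BLM} give a new approach to localization for symplectic actions with stably trivial normal data. For Heegaard diagrams, symmetric almost complex structures suitable for counting strips are obtained from nice diagrams in \cite{LO,BGX}.

\begin{rem}
For a given $L_0$ there may be no symmetric almost complex structure achieving transversality \cite[Remark 2.4]{GM}. This is consistent with Theorem~\ref{thm:product}, because our isotopy is not $C^1$-small and may create pairs of points of $L_0\cap L_1$ away from $F$. We also note that we construct the spectral sequence afresh, and do not compare its differentials with those of the construction in \cite{Hen}.
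\end{rem}

\subsection*{Organization} Section~\ref{sec:floer} fixes conventions and lists the standard facts from Floer theory that we use. Section~\ref{sec:tate} contains the algebra. Theorems~\ref{thm:product} and~\ref{thm:main} are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} treats the splitting along components of the path space, which is needed in Heegaard Floer theory.

\section{Review of strips and triangles}\label{sec:floer}

In this section we describe the curves to be counted. We assume for now that $L_0$ is transverse to $F$ and to $L_1$. The set $L_0\cap F=F\cap L_1$ is the fixed set of $R$ acting on the finite set $L_0\cap L_1$.

\subsection{Almost complex structures}\label{subsec:convex}

By saying that $R$ respects convexity at infinity we mean the following. There are a compatible almost complex structure $J_\infty$ with $J_\infty\, dR=-dR\, J_\infty$, and an exhausting function $\psi$ which is $J_\infty$-plurisubharmonic outside a compact set. This holds, for instance, if $R$ negates the Liouville form on the end of $M$. We use it only to keep curves in a compact set.

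Replacing $\psi$ by $\psi+\psi\circ R$, we may assume that $\psi$ is invariant. Fix a sublevel set $K$ of $\psi$ which contains $L_0\cup L_1$ in its interior, and outside of which $\psi$ is plurisubharmonic. Let $\cJ$ be the space of smooth families $J=(J_t)_{t\in[-1,1]}$ of compatible almost complex structures which agree with $J_\infty$ outside $K$ and at the points of $L_0\cap F$, and which are \emph{symmetric}:
\[ J_t\, dR=-dR\, J_{-t}. \]

\subsection{Three kinds of curves}

Write $z=s+it$, and let $Z=\{|t|\le1\}$, with halves $Z_-=\{-1\le t\le 0\}$ and $Z_+=\{0\le t\le 1\}$. Fix $J\in\cJ$. We consider finite energy solutions of
\begin{equation}\label{eq:floer}
\partial_su+J_t(u)\,\partial_tu=0.
\end{equation}
A \emph{strip} is a solution on $Z$ sending $\{t=-1\}$ to $L_0$ and $\{t=1\}$ to $L_1$. A \emph{half-strip} is a solution on $Z_-$ sending $\{t=-1\}$ to $L_0$ and $\{t=0\}$ to $F$. Each runs from its limit at $s=-\infty$ to its limit at $s=+\infty$.

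The domain of a triangle is $Z$ slit along $(-\infty,0]$, as in the model for the pair of pants in \cite{AS}. Precisely, let $T=\{\im\zeta\ge0\}\setminus\{\pm1\}$ and define
\[ \kappa\colon T\to Z,\qquad \kappa(\zeta)=\tfrac1\pi\log(1-\zeta^2),\qquad \kappa(0)=0. \]
This holomorphic map identifies the interior of $T$ with the open slit strip. It sends the sides $(1,\infty)$, $(-1,1)$, $(-\infty,-1)$ to $\{t=-1\}$, the slit, and $\{t=1\}$, respectively. It identifies the ends of $T$ at $1$ and $-1$ with the negative ends of $Z_-$ and $Z_+$, and the end at $\infty$ with the positive end of $Z$. A \emph{triangle} is a finite energy map $u\colon T\to M$ which is holomorphic for the smooth family $J_{\im\kappa(\zeta)}$ and sends the three sides to $L_0$, $F$, $L_1$, respectively. In the coordinate $z=\kappa(\zeta)$ it solves \eqref{eq:floer}. Its \emph{corners} $(x,x',y)$ are its limits at $1,-1,\infty$.

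We call all three kinds of solution \emph{curves}. Every curve lies in $K$ by the maximum principle. Indeed, $\psi\circ u$ is subharmonic where $u\notin K$, and its normal derivative vanishes there along the side mapped to $F$, since $d\psi$ is invariant and $dR=-1$ on $J_\infty TF$.

The \emph{reflection} of a strip or triangle is $\bar u(z)=Ru(\bar z)$ or $\bar u(\zeta)=Ru(-\bar\zeta)$, and $u$ is \emph{invariant} if $\bar u=u$. Since $J$ is symmetric, reflection takes strips from $x$ to $y$ to strips from $Rx$ to $Ry$, and triangles with corners $(x,x',y)$ to triangles with corners $(x',x,Ry)$. It also identifies half-strips with the solutions on $Z_+$ having boundary on $F$ and $L_1$. In each case it preserves the index and the regularity of the linearized operator.

\subsection{Action}

Let $\lambda$ be a primitive of $\omega$ which is exact on $L_0$ and $L_1$. The form $\frac12(\lambda-R^*\lambda)$ has the same properties, so we may assume $R^*\lambda=-\lambda$. Then $\lambda|_F=0$, and if $\lambda|_{L_0}=dh$ then $\lambda|_{L_1}=-d(h\circ R)$. For $y\in L_0\cap L_1$ put $A(y)=h(y)+h(Ry)$. By Stokes' theorem,
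\begin{equation}\label{eq:energy}
\int u^*\omega=\begin{cases}
h(y)-h(x)&\text{for a half-strip from $x$ to $y$,}\\
A(y)-A(x)&\text{for a strip from $x$ to $y$,}\\
A(y)-h(x)-h(x')&\text{for a triangle with corners $(x,x',y)$.}
\end{cases}
\end{equation}
This number is positive unless $u$ is constant.

\subsection{Standard facts}

Besides elliptic regularity, removal of singularities and the Sard--Smale argument \cite{MS}, we use the following facts, none of which involves a group action. References are \cite{Floer}, \cite[Sections 8, 9, 11]{Book} and, for the last, \cite{FHS}.

\begin{itemize}
\item[(F1)] The index is defined for all maps with the given boundary conditions and limits. It is invariant under homotopy and additive under gluing. Constant strips and half-strips are regular, and nonconstant regular ones have index at least one.
\item[(F2)] Suppose $J^\nu\to J$, where the families $J^\nu$ agree with $J_\infty$ outside $K$ but need not be symmetric. A sequence of $J^\nu$-curves of fixed index has a subsequence converging to a broken $J$-curve of the same total index; exactness excludes bubbles. Rigid regular curves persist uniquely under small changes of $J$, and a pair of them with matching limits glues to exactly one end of a one-dimensional moduli space. Generic families are regular, and the resulting Floer homology is independent of the family and invariant under compactly supported Hamiltonian isotopies of either Lagrangian.
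\item[(F3)] Two solutions on a connected domain which agree on an open set are equal. For a nonconstant solution of \eqref{eq:floer}, the interior zeros of $\partial_su$ are isolated. So are the interior zeros of a nonzero element of the cokernel of the linearized operator of a curve.
\end{itemize}

\section{Review of Tate homology}\label{sec:tate}

Here a \emph{complex} is a finite-dimensional $\bF$-vector space $V$ with an endomorphism $d$ of square zero; no grading is needed. Given a chain involution $\sigma$ of $V$, its \emph{Tate homology} is the vector space
\[ \Tate(V)=H\bigl(V\otimes\bF((\theta)),\ d+(1+\sigma)\theta\bigr) \]
over the field $\bF((\theta))$ of Laurent series. The following properties are well known. For (3), compare \cite{Kaledin,LT,Pants}.

\begin{lem}\label{lem:tate}
Let $V$ be a complex with involution $\sigma$, and let $D$ be any complex.
\begin{enumerate}
\item Filtering by powers of $\theta$ gives a spectral sequence with $E_1=H(V)\otimes\bF[\theta,\theta^{-1}]$ and $d_1=(1+\sigma_*)\theta$. It collapses at a finite page, and $E_\infty$ is a free $\bF[\theta,\theta^{-1}]$-module of rank $\dim\Tate(V)$.
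\item If $d=0$ and $\sigma$ permutes a basis of $V$, then the fixed basis elements form a basis of $\Tate(V)$.
\item If $D\otimes D$ carries the involution exchanging the factors, then $\dim\Tate(D\otimes D)=\dim_{\bF} H(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas for $E_1$ and $d_1$ are immediate. By Smith normal form, $V\otimes\bF[[\theta]]$ with the differential $d+(1+\sigma)\theta$ is a direct sum of copies of $\bF[[\theta]]$ with zero differential and of two-term complexes $\theta^k\colon\bF[[\theta]]\to\bF[[\theta]]$, $k\ge0$. A summand of the first kind contributes rank one to both $E_\infty$ and $\Tate(V)$. A summand of the second kind is cancelled by $d_k$ and contributes to neither. This proves (1).

For (2), the map $1+\sigma$ vanishes on a fixed basis element and is acyclic on the span of a free orbit.

For (3), split $D=H\oplus B$, where $H$ has zero differential and $B$ is acyclic. Then $D\otimes D$ is the sum of $H\otimes H$ and an invariant acyclic complex. The latter has no Tate homology, by (1). If $\{e_i\}$ is a basis of $H$, then $\{e_i\otimes e_i\}$ is a basis of $\Tate(H\otimes H)$, by (2).
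\end{proof}

\section{Proof of the localization theorem}\label{sec:proof}

We first put $L_0$ in a convenient position. We then treat invariant and non-invariant curves in turn, and finally count them.

\subsection{Positioning the Lagrangian}

For $x\in F$, an orthonormal basis of $T_xF$ identifies $(T_xM,\omega,J_\infty)$ with $\bC^n$, so that $T_xF=\bR^n$ and $dR$ is complex conjugation.

\begin{lem}\label{lem:position}
After a compactly supported Hamiltonian isotopy, $L_0$ is transverse to $F$ and to $L_1=R(L_0)$, and
\begin{equation}\label{eq:position}
T_xL_0=e^{-i\pi/4}\bR^n,\qquad T_xL_1=e^{i\pi/4}\bR^n\qquad\text{for all }x\in L_0\cap F.
\end{equation}
\end{lem}

\begin{proof}
Begin by making $L_0$ transverse to $F$. Around the finitely many points $x\in L_0\cap F$ choose disjoint Darboux charts $(q,p)$ in which $F=\{p=0\}$. A Lagrangian subspace of $T_xM$ transverse to $T_xF$ has the form $\{q=Bp\}$ with $B$ symmetric. Let $B_0$ and $B_1$ correspond to $T_xL_0$ and $e^{-i\pi/4}\bR^n$, and consider the Hamiltonian
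\[ \tfrac12\,\chi(q,p)\,\langle(B_1-B_0)p,p\rangle, \]
where $\chi$ is supported in the chart and equals $1$ near $x$. Its flow fixes $F$ pointwise, and therefore does not change $L_0\cap F$. The derivative at $x$ of its time-one map is the shear $(q,p)\mapsto(q+(B_1-B_0)p,p)$. Applying these maps gives \eqref{eq:position}.

Now $L_0$ and $L_1$ are transverse at the points of $L_0\cap F$, so $Q=(L_0\cap L_1)\setminus F$ is compact. Choose functions $H_1,\dots,H_N$, each supported in a ball disjoint from its image under $R$, whose Hamiltonian vector fields span $T_yM$ at every $y\in Q$. Those fields which are nonzero at $y$ vanish near $Ry$. Hence, if $\phi_a$ is the time-one map of $\sum a_jH_j$, the map
\[ \bR^N\times L_0\times L_0\to M\times M,\qquad (a,y,y')\mapsto(\phi_a(y),R\phi_a(y')) \]
is transverse to the diagonal along $a=0$, and so for all small $a$. By Sard's theorem, $\phi_a(L_0)$ is transverse to $R\phi_a(L_0)$ for some small $a$. Since $\phi_a$ is the identity near $F$, it preserves \eqref{eq:position}.
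\end{proof}

When $L_0$ moves by a Hamiltonian isotopy, $L_1$ moves by its conjugate under $R$, which is again Hamiltonian. Thus neither Floer group in Theorem~\ref{thm:main} changes. From now on $L_0$ is as in Lemma~\ref{lem:position}, and the notation of Section~\ref{sec:floer} refers to this $L_0$.

\subsection{Invariant curves}

In each factor of $\bC^n$, condition \eqref{eq:position} gives the constant triangle the angles $\pi/4$, $\pi/4$, $\pi/2$ of a Euclidean triangle. This suggests the next lemma.

\begin{lem}\label{lem:constant}
For $J\in\cJ$ and $x\in L_0\cap F$, the constant triangle $c_x$ is regular of index zero.
\end{lem}

\begin{proof}
The linearized operator is a sum of $n$ copies of $\bar\partial$, acting on functions $T\to\bC$ with boundary values in $e^{-i\pi/4}\bR$, $\bR$, $e^{i\pi/4}\bR$ on the three sides. The nowhere vanishing holomorphic function
\[ \rho=e^{\pi\kappa/4}=(1-\zeta^2)^{1/4} \]
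satisfies these boundary conditions. An element of the kernel is therefore a bounded function $\rho f$, where $f$ is holomorphic on $T$ and real on $\partial T$. By integration by parts, an element of the cokernel is a one-form $\rho^{-1}g\,d\zeta$, where $g$ is holomorphic on $T$ and real on $\partial T$. In the ends this form is a bounded multiple of $d\kappa=-\frac{2\zeta}{\pi(1-\zeta^2)}\,d\zeta$. So in the ends we have
\[ f=O\bigl(|1-\zeta^2|^{-1/4}\bigr),\qquad g=O\bigl(|\zeta|\,|1-\zeta^2|^{-3/4}\bigr). \]
Extend $f$ and $g$ to $\bC\setminus\{\pm1\}$ by Schwarz reflection. The estimates show that the singularities at $\pm1$ are removable, and that both functions are $O(|\zeta|^{-1/2})$ at infinity. By Liouville's theorem, $f=g=0$.
\end{proof}

An invariant strip $v$ sends $\{t=0\}$ to $F$, so $v|_{Z_-}$ is a half-strip and $v\circ\kappa$ is an invariant triangle.

\begin{lem}\label{lem:index}
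Every invariant triangle has the form $v\circ\kappa$ for an invariant strip $v$. For every invariant strip $v$,
\[ \ind(v\circ\kappa)=\ind(v)=2\ind(v|_{Z_-}). \]
\end{lem}

\begin{proof}
An invariant triangle $u$ satisfies $u(-\zeta)=Ru(\zeta)=u(\zeta)$ for $\zeta\in(-1,1)$. It thus takes the same values on the two sides of the slit, and descends to a continuous invariant map $v$ on $Z$. This map is a strip, by elliptic regularity along the slit and removal of singularities at its tip.

Now let $v$ be an invariant strip from $x$ to $y$. To compute indices, deform $v$ through invariant maps until it is constant for $|s|$ large. Translating $v$ in $s$ changes $v\circ\kappa$ by a homotopy which respects the boundary conditions. After a long translation to the right, $v\circ\kappa$ is $c_x$ glued to $v$. After a long translation to the left, it is $v|_{Z_-}$ and $v|_{Z_+}$ glued to $c_y$. By (F1),
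\[ \ind(v\circ\kappa)=\ind(c_x)+\ind(v)=\ind(v|_{Z_-})+\ind(v|_{Z_+})+\ind(c_y). \]
The two halves of $v$ are reflections of one another and have equal index. The constant triangles have index zero by Lemma~\ref{lem:constant}.
\end{proof}

\subsection{Non-invariant curves}

For the remaining curves, the usual transversality argument survives the symmetry constraint on $J$.

\begin{lem}\label{lem:generic}
For generic $J\in\cJ$, all half-strips, all non-invariant strips, and all non-invariant triangles are regular.
\end{lem}

\begin{proof}
Constant strips and half-strips are regular, and constant triangles are invariant. So let $u$ be a nonconstant curve of one of the listed kinds. We regard $U=\bR\times(-1,0)$ as an open subset of its domain, using $\kappa$ in the case of a triangle. We claim that a dense set of points $(s,t)\in U$ satisfies
\begin{equation}\label{eq:injective}
\partial_su(s,t)\ne0,\qquad u(s,t)\notin (L_0\cap L_1)\ \cup\ u(\bR\setminus\{s\},t)\ \cup\ \bar u(\bR,t).
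\end{equation}
For a half-strip, all mention of $\bar u$ is to be omitted.

Discard the countably many lines $\bR\times\{t\}$ on which $\partial_su$ or $\partial_s\bar u$ has a zero. At the remaining points $u$ is an immersion, so only countably many of them map to $L_0\cap L_1$; discard these too. At any other point where \eqref{eq:injective} fails, we have $u(s,t)=v(s',t)$, where either $v=\bar u$, or $v=u$ and $s'\ne s$. Since $\partial_sv(s',t)\ne0$, the implicit function theorem, applied to one coordinate of this equation, shows that all nearby solutions lie on a smooth graph $s'=\varphi(s,t)$. Countably many such graphs cover all of these solutions. By Baire's theorem, it suffices to show that
\[ u(s,t)=v(\varphi(s,t),t) \]
cannot hold on an open disk. If it did, then \eqref{eq:floer} for $u$ and $v$ would give
\[ (\partial_s\varphi-1)\,\partial_sv+(\partial_t\varphi)\,J_t\partial_sv=0. \]
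Hence $\varphi=s+c$ on the disk for a constant $c$, and $u(z)=v(z+c)$ on all of $U$ by (F3).

If $v=u$, then $c\neq0$, so $u|_U$ is periodic in $s$. As it converges when $s\to+\infty$, it is constant, and then so is $u$. If $v=\bar u$, then by (F3) the identity $u(z)=\bar u(z+c)$ holds on the whole positive end of $Z$. Reflecting it gives $\bar u(z)=u(z+c)$, so $u(z)=u(z+2c)$ on this end. Either $c\ne0$ and $u$ is again constant, or $c=0$ and $u$ is invariant. Each conclusion contradicts our assumptions, and the claim follows.

Non-invariance is an open condition on $u$. By the Sard--Smale argument, it is therefore enough to find, for each nonzero $\eta$ in the cokernel at $u$, a variation $Y=(Y_t)$ of $J$ within $\cJ$ such that
\begin{equation}\label{eq:pairing}
\int\langle\eta,Y_t(u)\,\partial_tu\rangle\,ds\,dt\ne0.
\end{equation}
Choose $(s,t)\in U$ satisfying \eqref{eq:injective}, with $\eta(s,t)\ne0$ and with $u(s,t)$ in the interior of $K$. The last condition holds near $\{t=-1\}$, so such a point exists by (F3). A variation of a compatible complex structure can send a given nonzero vector to any vector \cite[Lemma 3.2.2]{MS}. We may thus make the integrand of \eqref{eq:pairing} positive at $(s,t)$. Cut this variation off to a small neighborhood of $(t,u(s,t))$ in $(-1,0)\times M$, and extend it to positive times by $Y_{-t}=-dR\,Y_t\,dR$. The limits of $u$ and $\bar u$ lie in $L_0\cap L_1$. So by \eqref{eq:injective}, if the neighborhood is small enough, $u$ meets it only near $(s,t)$, while $\bar u$ misses it. The latter means that $u$ misses the reflected neighborhood. Hence the integral \eqref{eq:pairing} is positive.
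\end{proof}

\subsection{The product}

We can now prove both theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $J$ as in Lemma~\ref{lem:generic}. Nonconstant half-strips have index at least one. By Lemma~\ref{lem:index}, nonconstant invariant strips and triangles have index at least two. Together with Lemmas~\ref{lem:constant} and~\ref{lem:generic}, this shows that
\begin{equation}\label{eq:regular}
\text{every curve of index at most one is regular.}
\end{equation}
In particular, triangles have nonnegative index, and nonconstant strips have positive index.

(1) Define the differentials on $D$ and $C$ by counting half-strips and strips of index one, modulo translation. All half-strips are regular, so $D$ is a Floer complex for $(L_0,F)$. We have not shown that invariant strips of index two are regular, but this is unnecessary. A limit of strips of index one cannot be broken, since each piece would have positive index. By (F2) and \eqref{eq:regular}, the strips of index one for $J$ are therefore finite in number modulo translation, and correspond bijectively to those for any sufficiently close regular family $J'$, which need not be symmetric. So $C$ is the Floer complex of $(L_0,L_1)$ for $J'$. Since reflection permutes the $J$-strips of index one, $\sigma(y)=Ry$ is a chain map.

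(2) Let the coefficient of $y$ in $m(x\otimes x')$ be the number of triangles of index zero with corners $(x,x',y)$. By (F2) and \eqref{eq:regular} this number is finite, and the triangles of index one form a one-manifold. Its ends correspond to triangles of index zero with a piece of index one attached: a half-strip at $1$, a reflected half-strip at $-1$, or a strip at $\infty$. Counting the ends gives $dm=m(d\otimes1+1\otimes d)$. Reflection of triangles gives $m(x'\otimes x)=\sigma\, m(x\otimes x')$.

(3) Filter $C$ by $A$, and $D\otimes D$ by $A(x\otimes x')=h(x)+h(x')$. These are finite filtrations, preserved by the involutions. By \eqref{eq:energy}, the Floer differentials strictly increase $A$, the map $m$ does not decrease $A$, and the part of $m$ which preserves $A$ counts constant triangles. The associated graded complexes thus have $d=0$, and by Lemma~\ref{lem:constant} the map between them is
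\[ x\otimes x\mapsto x,\qquad x\otimes x'\mapsto0\quad(x\ne x'). \]
This is a bijection from the fixed generators of $D\otimes D$ to the fixed generators of $C$. By Lemma~\ref{lem:tate}(2), it is an isomorphism on the Tate homology of the associated graded complexes. Induction over the filtration, using the five lemma, shows that $m\colon\Tate(D\otimes D)\to\Tate(C)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:tate}(1) to $(C,\sigma)$. The $E_1$ page is $\HF(M,L_0,L_1)\otimes\bF[\theta,\theta^{-1}]$. By Theorem~\ref{thm:product} and Lemma~\ref{lem:tate}(3), the $E_\infty$ page is free over $\bF[\theta,\theta^{-1}]$ of rank
\[ \dim\Tate(C)=\dim\Tate(D\otimes D)=\dim H(D)=\dim\HFR(M,L_0,L_1).\qedhere \]
\end{proof}

\section{Splittings and Heegaard Floer theory}\label{sec:examples}

We close with the refinement used in applications. Reflection acts on the space of paths $\gamma\colon[-1,1]\to M$ from $L_0$ to $L_1$ by $\bar\gamma(t)=R\gamma(-t)$. For a union $\fs$ of components of this space, let $C_\fs\subseteq C$ and $D_\fs\subseteq D$ be spanned by the generators whose constant paths lie in $\fs$. Both are direct summands as complexes, because a strip is a path in the path space and a half-strip doubles to a strip. Write $\HF_\fs$ and $\HFR_\fs$ for their homologies. The isotopy of Lemma~\ref{lem:position} identifies the components before and after the move, compatibly with reflection and doubling, so it does not affect these groups.

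\begin{prop}\label{prop:split}
If $\fs$ is preserved by reflection, then the spectral sequence constructed above has a direct summand with
\[ E_1\cong\HF_\fs\otimes\bF[\theta,\theta^{-1}],\qquad d_1=(1+\sigma_*)\theta,\qquad E_\infty\cong\HFR_\fs\otimes\bF[\theta,\theta^{-1}]. \]
Moreover, $\dim\HF_\fs\ge\dim\HFR_\fs$ for every component $\fs$.
\end{prop}

\begin{proof}
If $\fs$ is preserved by reflection, then $\sigma$ preserves $C_\fs$ and its complement. Restricting $m$ and projecting gives an equivariant chain map $D_\fs\otimes D_\fs\to C_\fs$. Its associated graded map is again a bijection on fixed generators, so the proofs of Theorem~\ref{thm:product}(3) and Theorem~\ref{thm:main} apply unchanged. This gives the spectral sequence, and hence the inequality, for such $\fs$. A component which is not preserved contains no constant path at a point of $L_0\cap F$, and so has $\HFR_\fs=0$.
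\end{proof}

\begin{example}
Take a weakly admissible real Heegaard diagram of genus $g$ for a real three-manifold $(Y,\tau)$, with surface $\Sigma$ and basepoint $w$. As in \cite{GM,Hen}, let $M=\Sym^g(\Sigma\setminus\{w\})$ and let $L_0,L_1$ be the two Heegaard tori. The structure $J_\infty$ comes from a complex structure on $\Sigma$ for which $\tau|_\Sigma$ is antiholomorphic. The splitting by components of the path space is the splitting by $\mathrm{spin}^c$ structures. We thus recover a spectral sequence
\[ \widehat{\HF}(Y)\otimes\bF[\theta,\theta^{-1}]\rightrightarrows\widehat{\HFR}(Y,\tau)\otimes\bF[\theta,\theta^{-1}], \]
together with Hendricks's dimension inequality in each $\mathrm{spin}^c$ structure.
\end{example}

\begin{thebibliography}{BSWX26}

\bibitem[AS10]{AS} A. Abbondandolo and M. Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

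\bibitem[BGX26]{BGX} F. Binns, G. Guth and Y. Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

\bibitem[BL24]{BL} E. Bao and T. Lawson, \emph{Morse homology and equivariance}, arXiv:2409.04694.

\bibitem[BLM26]{BLM} E. Bao, T. Lawson and C. Y. Mak, \emph{Localization of Lagrangian Floer homology for $\mathbb Z_p$-actions}, arXiv:2610.14468.

\bibitem[BSWX26]{BSWX} S. Bai, E. Shelukhin, Y. Wang and G. Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem[FHS95]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[Flo88]{Floer} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem[GM25]{GM} G. Guth and C. Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.

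\bibitem[Hen25]{Hen} K. Hendricks, \emph{A note on real Heegaard Floer homology and localization}, arXiv:2508.03897.

\bibitem[Kal08]{Kaledin} D. Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie}, Pure Appl. Math. Q. \textbf{4} (2008), 785--875.

\bibitem[KS02]{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[Lar19]{Large} T. Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.

\bibitem[LO26]{LO} R. Lipshitz and P. Ozsv\'ath, \emph{Real bordered Floer homology}, arXiv:2604.20565.

\bibitem[LT16]{LT} R. Lipshitz and D. Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. \textbf{18} (2016), 281--325.

\bibitem[MS12]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

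\bibitem[Sei08]{Book} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sei15]{Pants} P. Seidel, \emph{The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. \textbf{25} (2015), 942--1007.

\bibitem[SS10]{SS} P. Seidel and I. Smith, \emph{Localization for involutions in Floer cohomology}, Geom. Funct. Anal. \textbf{20} (2010), 1464--1501.

\bibitem[SZ21]{SZ} E. Shelukhin and J. Zhao, \emph{The $\mathbb Z/p\mathbb Z$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. \textbf{19} (2021), 1101--1188.

\end{thebibliography}

\end{document}
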